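\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\E{\operatorname{\mathbb{E}}}
\renewcommand\Pr{\operatorname{\mathbb{P}}}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\bM{\mathbf{M}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{A short proof of exponential tails for clique factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yan recently determined, up to a constant in the exponent, the probability
that $G(n,p)$ has no $K_r$-matching covering $n-s$ vertices, for $s=o(n)$
and $n^{-2/r}(\log n)^{1/\binom r2}\ll p\ll n^{-2/(r+1)}$. We give a short,
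self-contained proof, which also allows $s$ to be linear in $n$ and $p$ to
reach $n^{-2/(r+1)}$. The main step is a comparison with no error term: for
$p\le n^{-2/(r+1)}$ and any family of matchings, the $r$-cliques of $G(n,p)$
are at least as likely to contain a member of the family as is the binomial
random $r$-uniform hypergraph of density $c_0p^{\binom r2}$, where
$c_0=c_0(r)>0$. This follows from Russo's formula and Harris's inequality.
The hypergraph problem is then solved by the minimal-fragment argument of
Park and Pham.
\end{abstract}

\maketitle

\section{Introduction}

A $K_r$-matching in a graph is a set of vertex-disjoint copies of $K_r$, and
it is a $K_r$-factor if it covers every vertex. Johansson, Kahn and
Vu~\cite{JKV} proved that $K_r$-factors appear in $G(n,p)$ when $p$ has order
$n^{-2/r}(\log n)^{1/\binom r2}$. They also solved Shamir's problem, the
analogous question for perfect matchings in the binomial random $r$-uniform
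hypergraph $H_r(n,\pi)$. Riordan~\cite{Riordan} and Heckel~\cite{Heckel}
later reduced the first problem to the second by a coupling, and the second
now has a short solution through the work of Frankston, Kahn, Narayanan and
Park~\cite{FKNP} and of Park and Pham~\cite{PP}.

The coupling succeeds with probability $1-o(1)$. This is enough to locate a
threshold, but it does not show that failure is exponentially unlikely above
the threshold. Yan~\cite{Yan} found the order of the exponent by returning to
the method of Johansson, Kahn and Vu and strengthening it considerably. We
know of no other proof of that result. Here we show that a reduction to
hypergraphs is possible after all, if the coupling is replaced by an
inequality between probabilities.

\subsection{The main result}

Following~\cite{Yan}, write $\phi_r^s(G)$ for the number of $K_r$-matchings
of an $n$-vertex graph $G$ that miss exactly $s$ vertices, and put
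\[
 \mu_r=\mu_r(n,p):=\binom nr p^{\binom r2}.
\]

\begin{theorem}\label{thm:main}
For every $r\ge3$ there are constants $c,C>0$ with the following property. If
\[
 Cn^{-2/r}(\log n)^{1/\binom r2}\le p\le n^{-2/(r+1)},
 \qquad n-s\in r\mathbb Z,
 \qquad 0\le s\le n-r,
\]
then
\[
 \exp\left(-2r(s+1)\frac{\mu_r}{n}\right)
 \le\Pr\bigl(\phi_r^s(G(n,p))=0\bigr)
 \le\exp\left(-c(s+1)\frac{\mu_r}{n}\right).
\]
\end{theorem}

This contains the main theorem of~\cite{Yan}, Theorem~1.1 there, which assumes
that $s=o(n)$ and that $p$ is asymptotically separated from both ends of the
range. The case of linear $s$ is raised as a question in that paper;
Theorem~\ref{thm:main} answers it up to the constant in the exponent.

\subsection{A comparison between cliques and hyperedges}

We identify graphs and $r$-uniform hypergraphs on $[n]$ with their edge sets.
A \emph{matching} is a set of pairwise disjoint $r$-subsets of $[n]$. For a
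graph $G$, let $K_r(G)$ be the hypergraph of $r$-sets that span cliques in
$G$. The new ingredient in our proof is the following inequality.

\begin{theorem}\label{thm:comparison}
Let $n\ge r\ge3$, let $0<p\le n^{-2/(r+1)}$, and put
$c_0:=r^{-2}2^{-r^2}$. For every family $\cM$ of matchings,
\[
 \Pr\bigl(K_r(G(n,p))\text{ contains a member of }\cM\bigr)
 \ge
 \Pr\bigl(H_r\bigl(n,c_0p^{\binom r2}\bigr)\text{ contains a member of }\cM\bigr).
\]
\end{theorem}

Since there is no additive error, an upper bound on the failure probability
in the hypergraph passes to the graph, however small that bound is.

\subsection*{Organisation of the paper}

Section~\ref{sec:overview} describes the argument and its sources. The lower
bound is in Section~\ref{sec:lower}. Section~\ref{sec:comparison} proves
Theorem~\ref{thm:comparison}, Section~\ref{sec:hypergraph} proves the tail
bound for hypergraphs, and Section~\ref{sec:proof} combines the two. We close
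with some remarks in Section~\ref{sec:remarks}.

\section{Proof overview}\label{sec:overview}

Throughout, $n\ge r\ge3$ and $b:=\binom r2$. Constants depend only on $r$.
The only results we quote are Harris's inequality and Russo's formula, both
stated below.

\subsection{The two steps}

For the comparison, we allow a matching to use both the cliques of $G(n,x)$
and the edges of an independent $H_r(n,y)$. We then raise $x$ from $0$ to $p$
while lowering $y$ to $0$. If one new hyperedge turns failure into success,
then so does the clique on the same vertices. Inserting this clique one edge
at a time, we meet a pivotal edge. Each edge lies in at most $n^{r-2}$
possible cliques, and $n^{r-2}\le x^{1-b}$ precisely when
$x\le n^{-2/(r+1)}$. This suggests that an increase $dx$ in the graph density
makes up for a decrease of order $x^{b-1}dx$ in the hypergraph density. The
one difficulty is that conditioning on an edge being pivotal might make the
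graph dense near that edge. Harris's inequality shows that the effect is no
greater than that of planting a single $K_r$-matching.

For the hypergraph bound, we expose the edges in about $\pi n^{r-1}$
independent rounds. We follow a number $\ell$ which bounds how many edges are
still needed for a perfect matching. Each round halves $\ell$, except with
probability $16^{-\ell}$. If $\ell$ never drops below $m$, then at least half
of the rounds have failed, each at a cost of $16^{-m}$. This is the source of
the factor $s+1$.

\subsection{Comparison with earlier arguments}

The upper bound in~\cite{Yan} follows the number of factors through an
edge-deletion process. It uses martingales, entropy, Janson's inequality and
polynomial concentration to attribute failure to a rare event at one vertex,
and then iterates this $s+1$ times. None of these steps is needed here. Our
lower bound uses the same obstruction as~\cite{Yan}.

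The closest predecessor of Theorem~\ref{thm:comparison} is the coupling of
Riordan~\cite{Riordan} and Heckel~\cite{Heckel}. For
$p\le n^{-2/r+\varepsilon}$ it embeds $H_r(n,\pi)$ in $K_r(G(n,p))$ with high
probability, where $\pi\sim p^b$. We lose a constant in the density and treat
only matchings, but we gain an exact inequality and a longer range. Our use of
Harris's inequality, and the count of $r$-sets by the components they meet,
follow Riordan's proof; the former goes back to proofs of Janson's
inequality, see~\cite{RW}. Comparing two partial derivatives through pivotal
events is the method of Aizenman and Grimmett~\cite{AG} in percolation. Exact
comparisons of two random models by passing gradually from one to the other
appear in the work of McDiarmid~\cite{McD}.

Section~\ref{sec:hypergraph} adapts a known method. The halving scheme comes
from Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and from~\cite{FKNP}, and the
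count of minimal fragments is due to Park and Pham~\cite{PP}. We repeat
unsuccessful rounds as Bell~\cite{Bell} does, and we use inclusion-minimal
fragments and a slack of order $2^{-\ell}$ as Tran and Vu~\cite{TV} do. Bell's
theorem already gives the case $m=1$ of Proposition~\ref{prop:hypergraph}. For
general $m$ we stop the halving at scale $m$ and keep the exponentially small
failure probability of each round.

\section{The local obstruction}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $p^b\le1/2$, $0\le s\le n-r$ and $n-s\in r\mathbb Z$, then
\[
 \Pr\bigl(\phi_r^s(G(n,p))=0\bigr)\ge\exp\bigl(-2r(s+1)\mu_r/n\bigr).
\]
\end{proposition}

We need the following standard inequality, here and in the next section.

\begin{lemma}[Harris~\cite{Harris}]\label{lem:harris}
Let $X$ be a random subset of a finite set whose elements are included
independently. Two decreasing events for $X$ are non-negatively correlated.
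An increasing event and a decreasing event are non-positively correlated.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
If no copy of $K_r$ meets $\{1,\dots,s+1\}$, then $\phi_r^s=0$. At most
$(s+1)\binom{n-1}{r-1}$ sets of size $r$ meet $\{1,\dots,s+1\}$, so by
Lemma~\ref{lem:harris} this event has probability at least
$(1-p^b)^{(s+1)\binom{n-1}{r-1}}$. Now use $1-p^b\ge e^{-2p^b}$ and
$\binom{n-1}{r-1}p^b=r\mu_r/n$.
\end{proof}

\section{From cliques to independent hyperedges}\label{sec:comparison}

We deduce Theorem~\ref{thm:comparison} from a bound on the effect of adding
one clique to a random graph.

\begin{proposition}\label{prop:clique}
Let $\cA$ be an increasing family of graphs on $[n]$ such that every component
of every minimal member has at most $r$ vertices. If $0<x\le n^{-2/(r+1)}$ and
$G\sim G(n,x)$, then
\begin{equation}\label{eq:clique}
 \sum_{A\in\binom{[n]}r}
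 \Pr\Bigl(G\notin\cA,\ G\cup\tbinom A2\in\cA\Bigr)
 \le 2^{r^2}x^{1-b}\,\frac{d}{dx}\Pr(G\in\cA).
\end{equation}
\end{proposition}

\subsection{Pivotal edges}

Write $X+f$ and $X-f$ for $X\cup\{f\}$ and $X\setminus\{f\}$. An element $f$
is \emph{pivotal} for $X$, with respect to an increasing family $\cA$, if
$X+f\in\cA$ and $X-f\notin\cA$. This does not depend on whether $f\in X$.

\begin{lemma}[Russo's formula~\cite{Russo}]\label{lem:russo}
Let $X$ contain each element of a finite set $\Omega$ independently with
probability $x\in(0,1)$, and let $\cA\subseteq2^\Omega$ be increasing. Then
\[
 \frac{d}{dx}\Pr(X\in\cA)=\sum_{f\in\Omega}\Pr(f\text{ is pivotal for }X).
\]
\end{lemma}

The upper bound on the density is needed for the following count.

\begin{lemma}\label{lem:count}
Let $F$ be a graph on $[n]$ whose components have at most $r$ vertices, let
$f\in F$, and let $0<x\le n^{-2/(r+1)}$. Then, summing over $r$-sets $A$,
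\[
 \sum_{A\supseteq f}x^{|\binom A2\setminus F|}\le2^{r^2}.
\]
\end{lemma}

\begin{proof}
Suppose that $A\supseteq f$ meets exactly $k+1$ components of $F$, counting
isolated vertices as components. Both ends of $f$ lie in one component, so
$0\le k\le r-2$. Choosing the other $k$ components, and then a subset of the
union of all $k+1$, shows that there are at most $n^k2^{r(r-1)}$ such sets.
By convexity, at most $\binom{r-k}2$ pairs of $A$ lie inside a component.
Therefore
\[
 \Bigl|\tbinom A2\setminus F\Bigr|\ge\binom r2-\binom{r-k}2
 =\frac{k(2r-k-1)}2\ge\frac{k(r+1)}2 .
\]
The sum is thus at most
$2^{r(r-1)}\sum_{k=0}^{r-2}\bigl(nx^{(r+1)/2}\bigr)^k\le(r-1)2^{r(r-1)}\le2^{r^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Let $P_f$ be the event that the pair $f$ is pivotal for $G$. Fix an ordering
of the pairs of $[n]$. For $f\in\binom A2$, let $J(A,f)$ be the set of pairs
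of $A$ that precede $f$. Suppose that $G\notin\cA$ and
$G\cup\binom A2\in\cA$. Adding the pairs of $A$ in order, we find a pair $f$
that is pivotal for $G\cup J(A,f)$. For a fixed set $J$, the graph $G\cup J$
is distributed as $G$ conditioned on $J\subseteq G$. Hence the left side
of~\eqref{eq:clique} is at most
\begin{equation}\label{eq:charge}
 \sum_f\sum_{A\supseteq f}
 x^{-|J(A,f)|}\Pr\bigl(P_f\cap\{J(A,f)\subseteq G\}\bigr).
\end{equation}

Next fix an ordering of the minimal members of $\cA$. Partition $P_f$ into
events $P_{f,F}$, according to the first minimal member $F$ contained in
$G+f$. Only graphs $F$ with $f\in F$ occur, since $G-f\notin\cA$. The event
$P_{f,F}$ is the intersection of $\{F-f\subseteq G\}$ with the
\emph{decreasing} event
\[
 \{G-f\notin\cA\}\cap
 \{G+f\text{ contains no minimal member preceding }F\}.
\]
Conditional on $F-f\subseteq G$, the remaining edges are still independent.
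Applying Lemma~\ref{lem:harris} in this conditional space gives, for
$J=J(A,f)$,
\[
 \Pr\bigl(P_{f,F}\cap\{J\subseteq G\}\bigr)\le x^{|J\setminus F|}\Pr(P_{f,F}).
\]
Since $f$ lies in $\binom A2\cap F$ but not in $J$, we have
$|J\cap F|\le b-1-|\binom A2\setminus F|$. It follows that
\[
 x^{-|J|}\Pr\bigl(P_{f,F}\cap\{J\subseteq G\}\bigr)
 \le x^{-|J\cap F|}\Pr(P_{f,F})
 \le x^{1-b}\,x^{|\binom A2\setminus F|}\Pr(P_{f,F}).
\]
Sum over $A\supseteq f$ using Lemma~\ref{lem:count}, and then over $F$ and
$f$. This bounds~\eqref{eq:charge} by $2^{r^2}x^{1-b}\sum_f\Pr(P_f)$, and
Lemma~\ref{lem:russo} completes the proof.
\end{proof}

\subsection{The interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
For a hypergraph $H$, let $\cA_H$ be the family of graphs $G$ such that
$K_r(G)\cup H$ contains a member of $\cM$. This family is increasing, and each
minimal member has the form $\bigcup_{A\in M\setminus H}\binom A2$ with
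$M\in\cM$. As $M$ is a matching, Proposition~\ref{prop:clique} applies to
$\cA_H$.

Let $G\sim G(n,x)$ and $H\sim H_r(n,y)$ be independent, and consider the
polynomial
\[
 u(x,y):=\Pr(G\in\cA_H).
\]
We must show that $u(p,0)\ge u(0,c_0p^b)$. Let $0<x\le p$ and $0<y\le1/2$.
Apply Lemma~\ref{lem:russo} to $H$ with $G$ fixed, and average over $G$.
Whether $A$ is pivotal is independent of the event $A\notin H$, which has
probability $1-y$. Thus
\[
 (1-y)\,\partial_yu=\sum_{A}\Pr\bigl(G\notin\cA_H,\ G\in\cA_{H+A}\bigr).
\]
If $G\in\cA_{H+A}$, then $G\cup\binom A2\in\cA_H$. So
Proposition~\ref{prop:clique}, applied with $H$ fixed and then averaged over
$H$, gives
\[
 \partial_yu\le2\cdot2^{r^2}x^{1-b}\,\partial_xu .
\]
Now follow the curve $y(x):=c_0(p^b-x^b)$. For $0<x<p$,
\[
 \frac{d}{dx}u(x,y(x))=\partial_xu-c_0bx^{b-1}\partial_yu
 \ge\bigl(1-2b\,2^{r^2}c_0\bigr)\partial_xu\ge0,
\]
because $2b\le r^2$ and $\partial_xu\ge0$. Comparing $x=0$ with $x=p$ proves
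the theorem.
\end{proof}

\section{The tail bound for hypergraphs}\label{sec:hypergraph}

Put $N:=\lfloor n/r\rfloor$, and let $\nu(H)$ be the largest size of a
matching in $H$.

\begin{proposition}\label{prop:hypergraph}
There are constants $c_1,C_1>0$ such that, whenever
$C_1n^{1-r}\log n\le\pi\le1$ and $m$ is an integer with $1\le m\le N$,
\[
 \Pr\bigl(\nu(H_r(n,\pi))\le N-m\bigr)\le\exp\bigl(-c_1m\pi n^{r-1}\bigr).
\]
\end{proposition}

\subsection{Distance from a perfect matching}

In this section a \emph{perfect matching} is a partition of $[rN]$ into
$r$-sets. Let $\bM$ be a uniformly random perfect matching, and set
\[
 q:=(2er/n)^{r-1},\qquad \rho:=2^{12}q.
\]
We use the well-known spread bound
\begin{equation}\label{eq:spread}
 \Pr(T\subseteq\bM)\le q^{|T|}\qquad\text{for every }T\subseteq\tbinom{[n]}r.
\end{equation}
To check it, we may assume that $T$ is a matching of size $t$ inside $[rN]$.
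A set of $rj$ vertices has $a_1\cdots a_j$ partitions into $r$-sets, where
$a_i=\binom{ri-1}{r-1}\ge i^{r-1}$. Hence
$\Pr(T\subseteq\bM)=(a_N\cdots a_{N-t+1})^{-1}$, and~\eqref{eq:spread} follows
from $N(N-1)\cdots(N-t+1)\ge(N/e)^t$ and $N\ge n/(2r)$.

A \emph{completion} of a hypergraph $W$ is a set $S\subseteq\binom{[n]}r$ such
that $W\cup S$ contains a perfect matching. For each fixed $W$ and each
integer $\ell\ge0$, define
\begin{align*}
 \beta_\ell(W)&:=\Pr(\bM\text{ contains no completion of }W
                    \text{ of size at most }\ell),\\
 \delta(W)&:=\min\{\ell\ge0:\beta_\ell(W)<2^{-\ell}\}.
\end{align*}
Since $\bM$ is itself a completion, $\delta(W)\le N$. Adding edges to $W$
cannot increase $\delta(W)$. Also $W$ has a completion of size at most
$\delta(W)$, so
\begin{equation}\label{eq:nu}
 \nu(W)\ge N-\delta(W).
\end{equation}

\begin{lemma}\label{lem:halving}
Suppose that $\rho\le1$. If $W$ is fixed, $\delta(W)=\ell\ge1$ and
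$X\sim H_r(n,\rho)$, then
\[
 \Pr\bigl(\delta(W\cup X)>\ell/2\bigr)\le16^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $\cS$ be the family of completions of $W$ of size at most $\ell$, and let
$\cT(X)$ consist of the inclusion-minimal members of
$\{S\setminus X:S\in\cS\}$. We claim that
\begin{equation}\label{eq:fragments}
 \E\sum_{T\in\cT(X)}\rho^{|T|}\le2^\ell .
\end{equation}
Write $w(Z):=\Pr(H_r(n,\rho)=Z)$. The left side is the sum of
$w(X)\rho^{|T|}$ over all pairs $(X,T)$ with $T\in\cT(X)$. In such a pair $X$
and $T$ are disjoint, so $w(X)\rho^{|T|}\le w(X\cup T)$. It therefore suffices
to show that each $Z$ equals $X\cup T$ for at most $2^\ell$ pairs. If there is
any such pair, then $Z$ contains a member of $\cS$; fix one, say $S_Z$. Every
pair with union $Z$ satisfies $S_Z\setminus X\subseteq T$, and the minimality
of $T$ forces equality. Thus $T$ is one of the at most $2^\ell$ subsets of
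$S_Z$, and it determines $X=Z\setminus T$. This proves~\eqref{eq:fragments}.

Let $Y$ be the sum of $q^{|T|}$ over those $T\in\cT(X)$ with $|T|>\ell/2$. For
these sets $q^{|T|}\le2^{-6\ell}\rho^{|T|}$, so $\E Y\le2^{-5\ell}$. By
Markov's inequality, $Y\le2^{-\ell}$ except with probability at most
$16^{-\ell}$.

Fix $X$ with $Y\le2^{-\ell}$, and put $\ell':=\lfloor\ell/2\rfloor$. If $\bM$
contains a member of $\cS$, then it contains a member of $\cT(X)$. Every
member of $\cT(X)$ is a completion of $W\cup X$. By~\eqref{eq:spread}, the
probability that $\bM$ contains a member of $\cT(X)$ of size greater than
$\ell/2$ is at most $Y$. Hence
\[
 \beta_{\ell'}(W\cup X)\le\beta_\ell(W)+Y<2^{1-\ell}\le2^{-\ell'},
\]
and so $\delta(W\cup X)\le\ell'$.
\end{proof}

\subsection{Iterating the rounds}

\begin{proof}[Proof of Proposition~\ref{prop:hypergraph}]
Put $k:=\lfloor\pi/\rho\rfloor$, and choose $C_1$ large enough that
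$k\ge2\log_2n$. In particular $\rho\le1$ and $k\ge\pi/(2\rho)$. Let
$X_1,\dots,X_k$ be independent copies of $H_r(n,\rho)$, and let
$W_i:=X_1\cup\dots\cup X_i$, with $W_0:=\varnothing$. The binomial hypergraph
$W_k$ has density $1-(1-\rho)^k\le\pi$. By monotonicity and~\eqref{eq:nu}, it
is enough to bound $\Pr(\delta(W_k)\ge m)$.

Call round $i$ \emph{slow} if $\delta(W_{i-1})\ge m$ and
$\delta(W_i)>\delta(W_{i-1})/2$. By Lemma~\ref{lem:halving}, whatever the
outcome of the earlier rounds, round $i$ is slow with conditional probability
at most $16^{-m}$. If $\delta(W_k)\ge m$, then every round that is not slow
reduces $\delta$ by at least half, so there are at most
$\log_2(N/m)\le k/2$ such rounds. At least $k/2$ rounds are then slow. A union
bound over the set of slow rounds gives
\[
 \Pr\bigl(\delta(W_k)\ge m\bigr)\le2^k\,16^{-mk/2}\le2^{-mk}
 \le2^{-m\pi/(2\rho)}.
\]
Since $\rho$ is a constant multiple of $n^{1-r}$, this is the required bound.
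\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $p^b\le n^{-r(r-1)/(r+1)}<1/2$, so Proposition~\ref{prop:lower} gives
the lower bound.

For the upper bound, let $\cM$ be the family of all matchings of size
$(n-s)/r$, and put
\[
 m:=N-\frac{n-s}r+1,\qquad \pi:=c_0p^b.
\]
Then $1\le m\le N$, and $rm\ge s+1$ because $rN\ge n-r+1$. Also
$\pi\ge c_0C^bn^{1-r}\log n\ge C_1n^{1-r}\log n$ if $C$ is large enough.
Theorem~\ref{thm:comparison} and Proposition~\ref{prop:hypergraph} now give
\[
 \Pr\bigl(\phi_r^s(G(n,p))=0\bigr)
 \le\Pr\bigl(\nu(H_r(n,\pi))\le N-m\bigr)
 \le\exp\left(-\frac{c_0c_1}{r}(s+1)n^{r-1}p^b\right).
\]
As $n^{r-1}p^b\ge\mu_r/n$, we may take $c=c_0c_1/r$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Larger densities}

Reaching the endpoint $p_0:=n^{-2/(r+1)}$ also settles the denser range. For
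large $n$, $p_0\le p\le1/2$ and $s$ as in Theorem~\ref{thm:main}, we have
\[
 \Pr\bigl(\phi_r^s(G(n,p))=0\bigr)=\exp\bigl(-\Theta_r((s+1)np)\bigr).
\]
The lower bound comes from isolating $s+1$ fixed vertices, as noted
in~\cite{Yan}. For the upper bound, couple $G(n,p)$ so that it contains
$\lfloor p/p_0\rfloor$ independent copies of $G(n,p_0)$. Apply
Theorem~\ref{thm:main} to each copy, and use $\mu_r(n,p_0)/n=\Theta_r(np_0)$.

\subsection*{The range of the comparison}

Theorem~\ref{thm:comparison} fails for $n^{-2/(r+1)}\ll p\ll1$, whatever
positive constant replaces $c_0$. Let $\cM$ consist of the one-edge matchings
$\{A\}$ with $\{1,2\}\subseteq A$. The probability for the graph is at most
$p$, while that for the hypergraph has order $\min\{1,n^{r-2}p^b\}\gg p$.

\subsection*{The leading constant and the applications}

Yan~\cite{Yan} expects the exponent in Theorem~\ref{thm:main} to be asymptotic
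to $(s+1)r\mu_r/n$ in the range considered there. Both of our steps lose a
constant factor, so we do not decide this. The applications in~\cite{Yan} to
maximal matchings and the chromatic number use a further estimate, for failure
together with the absence of $K_{r+1}$. That estimate is separate from the
main theorem, and we have not reproved it.

\end{document}
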